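\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Spc}{\mathrm{Spin}^c}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\HFLhat}{\widehat{\mathrm{HFL}}}
\newcommand{\cHFL}{\widehat{\mathrm{cHFL}}}
\newcommand{\birth}{\mathsf{b}}
\newcommand{\death}{\mathsf{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
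\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Floer lasagna modules from the exact triangle]{Floer lasagna modules of knot traces from the surgery exact triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen's Floer lasagna module is an invariant of 4-manifolds built from link Floer homology. Alishahi, Gorsky and Liu computed it for $\overline{\mathbb{CP}^2}$ and, more generally, for sufficiently negative traces of mirrors of plumbed L-space knots. Their argument relies on the link Floer homology of all cables of the knot and on a formality theorem for plumbed links.

We give a short proof that needs neither. Using the surgery exact triangle and a standard Heegaard triple, we show that the 2-handle maps reduce the computation for any knot trace with nonzero framing to a computation for unlinks in its boundary. This also removes the plumbing hypothesis and proves the formulas they conjectured for $\mathbb{CP}^2$ and for positively framed L-space knots.
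\end{abstract}

\maketitle

\section{Introduction}

\subsection{Floer lasagna modules}

Skein lasagna modules were introduced by Morrison, Walker and Wedrich \cite{MWW}, and Ren and Willis \cite{RW} used them to distinguish smooth structures. Chen \cite{Chen} constructed an analogue $\FL(W,L)$ from link Floer homology over $\F=\Z/2\Z$. We consider the empty link in the boundary of the trace $W_m(K)$ of a knot $K\subset S^3$ with framing $m$. Following Manolescu and Neithalath \cite{MN}, Chen expressed this module as a quotient of the sum of the link Floer homologies of all $m$-framed cables of $K$. It has a summand $\FL(W_m(K),\emptyset;\alpha)$ for each $\alpha\in H_2(W_m(K))=\Z$, with an Alexander grading and a normalized Maslov grading.

McCulloch \cite{McC} proved that the module is infinite-dimensional for negatively framed unknots. Alishahi, Gorsky and Liu \cite{AGL} then found the first complete answers. The purpose of this paper is to give a simpler proof of their results. Throughout we write
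$$
I_\alpha=\{0,2,4,6,\ldots\}\ \text{ for $\alpha$ odd},\qquad I_\alpha=\{0,1,3,5,\ldots\}\ \text{ for $\alpha$ even}.
$$

\subsection{The cases of $S^2\times D^2$ and $\overline{\mathbb{CP}^2}$}

Let $O$ be the unknot. Then $W_0(O)=S^2\times D^2$, and $W_{-1}(O)$ is a punctured $\overline{\mathbb{CP}^2}$. The following are Theorems 1.1 and 1.2 of \cite{AGL}.

\begin{theorem}\label{thm: zero}
The space $\FL(W_0(O),\emptyset;\alpha)$ has a basis indexed by $i\in I_\alpha$, in Alexander grading $0$ and normalized Maslov grading $1+i$.
\end{theorem}

\begin{theorem}\label{thm: minus one}
The space $\FL(W_{-1}(O),\emptyset;\alpha)$ has a basis indexed by $\jj\in\Z+\frac{\alpha-1}{2}$ and $i\in I_\alpha$, in Alexander grading $-\jj\alpha$ and normalized Maslov grading
$$
\left(\tfrac{\alpha+1}{2}-\jj\right)\left(\tfrac{\alpha-1}{2}-\jj\right)+1+i.
$$
\end{theorem}

\subsection{L-space knots}

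Let $K$ be an L-space knot with symmetrized Alexander polynomial $\Delta_K(T)=\sum c_kT^k$, and let $m\ge\max\{1,2g(K)-1\}$. Put $h(t)=\sum_{k\ge1}kc_{t+k}$, and define $Q:\Z\to\Z$ by
\begin{equation}\label{eq: Q}
Q(t)=2h(t)\ \text{ for } |t|\le m/2,\qquad Q(t+m)=Q(t)+2t.
\end{equation}

\begin{theorem}\label{thm: L space}
For such $K$ and $m$, each of the following spaces has a basis indexed by $(t,i)\in\Z\times I_\alpha$.
\begin{enumerate}
\item[(a)] In $\FL(W_{-m}(\overline K),\emptyset;\alpha)$, the generator $(t,i)$ has Alexander grading $-\alpha\left(t+\frac{m(\alpha-1)}{2}\right)$ and normalized Maslov grading $Q(t)+1+i$.
\item[(b)] In $\FL(W_{m}(K),\emptyset;\alpha)$, the generator $(t,i)$ has Alexander grading $\alpha\left(t+\frac{m(\alpha-1)}{2}\right)$ and normalized Maslov grading $-Q(t)+2+i$.
\end{enumerate}
\end{theorem}

For $K$ plumbed and $m>2g(K)-1$, part (a) is \cite[Theorem 1.5]{AGL}, and part (b) proves \cite[Conjectures 1.6 and 1.10]{AGL}. We match the two notations in Section \ref{sec: comparison}.

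\subsection{Arbitrary knots}

The proof in \cite{AGL} starts from the homology of the cables, computed by Gorsky and Hom \cite{GH}, and determines the cobordism maps using the free resolutions of Borodzik, Liu and Zemke \cite{BLZ}. We do not compute these groups or maps. Instead we move the cables to $Y=S^3_m(K)$, where they become unlinks.

Let $\cHFL(Y,\ft;\alpha)$ be Chen's quotient for the cables of a $0$-framed unknot in $Y$, in the $\Spc$ structure $\ft$. For $t\in\Z$, let $\fs_t$ be the $\Spc$ structure on $W_m(K)$ whose first Chern class takes the value $m-2t$ on the generator of $H_2$.

\begin{theorem}\label{thm: general}
For every knot $K$ and every $m\neq0$, the 2-handle maps induce an isomorphism
$$
\FL(W_m(K),\emptyset;\alpha)\simeq\bigoplus_{t\in\Z}\cHFL(Y,\fs_t|_Y;\alpha).
$$
The $t$-th summand comes from Alexander grading $\alpha\left(t+\frac{m(\alpha-1)}{2}\right)$, and the map to it raises the normalized Maslov grading by $\frac14\left(\frac{(m-2t)^2}{m}-2-3\operatorname{sgn}m\right)$.
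\end{theorem}

In particular, for $m=\pm1$ the module depends only on the oriented boundary of the trace.

Here is the idea. One map in the surgery exact triangle is a sum $f_++f_-$ of two homogeneous maps. In a suitable diagram each of them is injective on chains. In a fixed Alexander grading, the generators that it misses have $\delta$-grading bounded independently of the number of strands. Adding a pair of strands lowers $\delta$ by one, so $f_+$ and $f_-$ become isomorphisms in the limit. The exact triangle then gives Theorem \ref{thm: general}.

Several ingredients have precedents. Our isomorphism is a variant of Chen's evaluation map, which Zhu \cite{Zhu} refined by $\Spc$ structures and combined with exact triangles to prove nonvanishing results. The maps $f_\pm$ are versions of the bypass maps, in the form studied by Eftekhary \cite{Eft}. Writing a surgery map as a sum of two bypass maps is a key step in the instanton surgery formula of Li and Ye \cite{LY2}. The small triangle argument comes from the original proof of the exact triangle by Ozsv\'ath and Szab\'o \cite{OSProp}. The idea of iterating the pair of pants map until a class leaves a range of gradings appears in \cite{AGL}, for the level grading of a resolution.

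\subsection{Organization of the paper}

Sections \ref{sec: background} and \ref{sec: lasagna} list the facts that we quote and reduce the problem to a direct limit. Section \ref{sec: unknot} treats the $0$-framed unknot. We prove Theorem \ref{thm: general} in Section \ref{sec: nonzero}, and deduce Theorems \ref{thm: minus one} and \ref{thm: L space} in Section \ref{sec: L space}.

\section{Background on link Floer homology}\label{sec: background}

All links below lie in rational homology spheres, and each component $L_i$ carries two basepoints $w_i,z_i$.

\subsection{Gradings}

Let $(\Sigma,\ba,\bb)$ be a Heegaard diagram for $Z$, and let $\p$ have one point in each component of $\Sigma\setminus\ba$ and of $\Sigma\setminus\bb$. Generators have an absolute grading $\gr_\p$, normalized so that $\HFhat(S^3,\p)$ is symmetric about zero. For a link diagram, let $\w'$ be $\w$ with $w_1$ replaced by $z_1$, and set
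$$
A=\frac{\gr_\w-\gr_\z}{2},\qquad \delta=\frac{\gr_\w+\gr_\z}{2},\qquad a=\frac{\gr_\w-\gr_{\w'}}{2},\qquad s=|H_1(Z)|\cdot a.
$$
Thus $A$ is the total Alexander grading, and $a$ is the Alexander grading of the knot $L_1$ alone, which is an integer when $Z=S^3$. We use the following standard facts; see \cite[Section 7]{OSTri}, \cite{Lip}, \cite{Z2} and \cite[Section 2]{HL}.

\begin{enumerate}
\item[(G1)] For a domain $\phi$ from $\x$ to $\y$ we have $\gr_\p(\x)-\gr_\p(\y)=\mu(\phi)-2n_\p(\phi)$, where $\mu(\phi)=e(\phi)+n_\x(\phi)+n_\y(\phi)$.
\item[(G2)] Isotopies of the curves away from $\p$ and $\x$ preserve $\gr_\p(\x)$. Adding two small circles that meet twice around a new basepoint replaces $\x$ by two generators, of gradings $\gr_\p(\x)\pm\frac12$.
\item[(G3)] Up to a universal sign, $a(\x)-a(\y)$ is the linking number of $L_1$ with a cycle that runs from $\x$ to $\y$ along $\ba$ and returns along $\bb$.
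\item[(G4)] Suppose that a Heegaard triple describes a cobordism $V$ with a single 2-handle. Let $\psi$ be any class of triangles from $\x$ to $\y$ with third vertex at the top generator, and let $\fs_\p(\psi)$ be its $\Spc$ structure. Then
$$
\gr_\p(\y)-\gr_\p(\x)=\frac{c_1(\fs_\p(\psi))^2-2-3\sigma(V)}{4}-\mu(\psi)+2n_\p(\psi).
$$
For two sets of basepoints, $\fs_\p(\psi)-\fs_{\p'}(\psi)$ is Poincar\'e dual to the surface in $V$ determined by $(\p,\p')$.
\end{enumerate}

\subsection{Some cobordism maps}

A decorated link cobordism induces maps on $\HFLhat$, one for each $\Spc$ structure. They are diffeomorphism invariants and satisfy the composition law \cite{Juh,Z1,JZ}. When no $\Spc$ structure is specified we take their sum.

A decorated surface $\mathcal S\subset Z\times I$ between links with $n_1$ and $n_2$ components shifts $\gr_\w$ by $\chi(\mathcal S_\w)-\frac12(n_1+n_2)$, and likewise for $\gr_\z$ \cite[Theorem 1.4]{Z2}. Suppose that $L_1\times I$, with the product decoration, is a component of $\mathcal S$. Exchanging $w_1$ and $z_1$ does not change the map, since the curves counted avoid both points. So the map shifts $\gr_\w$ and $\gr_{\w'}$ equally, and it preserves $s$.

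If $O$ bounds a disk disjoint from a nonempty link $L$, the birth and death maps form an exact sequence
\begin{equation}\label{eq: birth death}
0\to\HFLhat(Z,L)\xrightarrow{\ \birth\ }\HFLhat(Z,L\sqcup O)\xrightarrow{\ \death\ }\HFLhat(Z,L)\to0.
\end{equation}
Both raise $\gr_\w$ and $\gr_\z$ by $\frac12$. In the usual notation the middle term is $\HFLhat(Z,L)\otimes\langle T,B\rangle$, with $\birth(v)=v\otimes T$ and $\death(v\otimes B)=v$.

For a 2-handle cobordism $V$ attached away from $L$, let $F_{V,\fs}$ be the map of $(V,L\times I)$. By (G4), it shifts $a$ and $A$ by
\begin{equation}\label{eq: Alexander shift}
\tfrac12\left(c_1(\fs)\cdot\ell-\ell^2\right),\quad\text{with } \ell=\PD[L_1\times I]\ \text{ and }\ \ell=\PD[L\times I]\ \text{ respectively}.
\end{equation}
We need two more properties of these maps.

\emph{Exact triangle} (\cite[Section 8]{OSKnots}, \cite[Theorem 4.18]{LY1}). For a link $L$ in the exterior of $K$, the 2-handle maps form an exact triangle
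$$
\HFLhat(S^3,L)\to\HFLhat(S^3_r(K),L)\to\HFLhat(S^3_{r+1}(K),L)\to\HFLhat(S^3,L).
$$

\emph{Blow-up formula} (\cite[Theorem 3.7]{OSTri}). Blow up $V$ away from $L\times I$. The two extensions of $\fs$ whose Chern classes take the values $\pm1$ on the exceptional sphere both induce $F_{V,\fs}$, and the other extensions induce zero. The link plays no role here, because the blow-up adds a genus one summand to the triple in a region containing a basepoint.

\section{Floer lasagna module}\label{sec: lasagna}

\subsection{Cabled link Floer homology}

Fix $\alpha\in\Z$ and a framed solid torus $N=S^1\times D^2$ in $Z$. As in \cite{AGL}, we consider cables with $k_+\ge1$ positive and $k_-\ge1$ negative strands, where $k_+-k_-=\alpha$ and $n=k_++k_-$. Let $L(n)=L_1\cup\dots\cup L_n$ be the product of $S^1$ with $n$ consecutive points on a diameter of $D^2$. We arrange that $L_1$ is positive, and that $L(n+2)$ is $L(n)$ followed by two oppositely oriented strands. Write $H_n(Z)=\HFLhat(Z,L(n))$.

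The letter $\tau$ denotes either a braid that preserves the sets of positive and negative strands, or the move that takes the basepoints once around a strand. It induces an automorphism $F_\tau$ of $H_n(Z)$. Next, take the annulus between $L_{n+1}$ and $L_{n+2}$, with two dividing arcs running across it, and remove a disk centered on one of the arcs. Together with $L(n)\times I$, this gives the pair of pants cobordism $P$ from $L(n)\sqcup O$ to $L(n+2)$.

\begin{definition}\label{def: cabled}
The space $\cHFL(Z;\alpha)$ is the quotient of $\bigoplus_nH_n(Z)$ by the relations
$$
F_\tau(v)\sim v,\qquad F_P(y)\sim\death(y)
$$
for all $\tau$, all $v\in H_n(Z)$ and all $y\in\HFLhat(Z,L(n)\sqcup O)$. It is graded by $A$ and by the normalized Maslov grading $\gr_\w+\frac{n+1}{2}$. Its summand in a $\Spc$ structure $\ft$ on $Z$ is denoted by $\cHFL(Z,\ft;\alpha)$.
\end{definition}

The second relation is usually written as $F_P(v\otimes B)\sim v$ and $F_P(v\otimes T)\sim0$.

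\begin{theorem}[{\cite[Theorem 1.1]{Chen}}]\label{thm: Chen}
If $N\subset S^3$ is a neighborhood of $K$ with framing $m$, then $\FL(W_m(K),\emptyset;\alpha)\simeq\cHFL(S^3;\alpha)$ as bigraded spaces.
\end{theorem}

\subsection{Adding strands}

Remove from $L_2\times I$ a small disk centered on a dividing arc. Drag the new boundary circle to $O$ along a path that lies in a meridian disk of $N$, above the diameter. This gives a cobordism $P'$ from $L(n)$ to $L(n)\sqcup O$. Capping off $O$ recovers the product, so $\death F_{P'}=\mathrm{id}$. Define
$$
C=F_P\birth,\qquad G=F_PF_{P'}\ :\ H_n(Z)\to H_{n+2}(Z).
$$
By \eqref{eq: birth death}, the second relation in Definition \ref{def: cabled} is equivalent to $C(v)\sim0$ and $G(v)\sim v$.

\begin{lemma}\label{lem: G}
These maps have the following properties.
\begin{enumerate}
\item[(a)] The map $G$ preserves $s$ and lowers $\delta$ by one.
\item[(b)] For each $r$ there is a braid $\rho$ such that $G^rC=F_\rho CG^r$.
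\item[(c)] Extend $\tau$ trivially over the new strands. Then the image of $GF_\tau+F_\tau G$ lies in the image of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $P$ and $P'$ contain $L_1\times I$, and both lower $\gr_\w$ and $\gr_\z$ by $\frac12$.

(b) In $G^rC$, the annulus of $C$ is disjoint from the annuli and tubes of $G^r$, so it can be created last. Sliding its two strands below the diameter, past the other $r$ new pairs, turns the cobordism into that of $CG^r$.

(c) The map $F_\tau$ commutes with $F_P$ and with $\death$. Hence $F_{P'}F_\tau+F_\tau F_{P'}$ takes values in $\ker\death=\operatorname{im}\birth$. Now apply $F_P$.
\end{proof}

Let $H_\infty(Z)$ be the direct limit of the spaces $H_n(Z)$ under $G$.

\begin{lemma}\label{lem: limit}
Let $H_n$ and $H'_n$ be direct sums of systems of the form $H_n(Z,\ft)$, and let $\Theta:H_n\to H'_n$ commute with $C$, $G$ and all $F_\tau$. If $\Theta$ induces an isomorphism $H_\infty\to H'_\infty$, then it induces an isomorphism of the cabled homologies.
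\end{lemma}

\begin{proof}
Let $\Xi$ be $\Theta^{-1}:H'_\infty\to H_\infty$ followed by the projection to the cabled homology of $H$. It suffices to check that $\Xi$ respects the relations, for then it induces the inverse of $\Theta$. Given $v\in H'_n$, choose $r$ and $x$ with $G^rv=\Theta x$. By Lemma \ref{lem: G}(b),
$$
\Xi(Cv)=\Xi(F_\rho CG^rv)=[F_\rho Cx]=0.
$$
So $\Xi$ vanishes on the image of $C$. Lemma \ref{lem: G}(c) now gives
$$
\Xi(F_\tau v)=\Xi(F_\tau Gv)=\dots=\Xi(F_\tau G^rv)=[F_\tau x]=[x]=\Xi(v),
$$
as required.
\end{proof}

\section{0-framed unknot}\label{sec: unknot}

Cobordism maps between unlinks in $S^3$ were studied by Juh\'asz and Marengon \cite{JM}. The few that we need can be read off from births and deaths. Theorem \ref{thm: zero} is the case $Y=S^3$ of the next statement.

\begin{proposition}\label{prop: unlink}
Let $N\subset Y$ be a neighborhood of a $0$-framed unknot, and suppose that $\HFhat(Y,\ft)=\F$. Then $\cHFL(Y,\ft;\alpha)$ has a basis indexed by $i\in I_\alpha$, in Alexander grading $0$ and normalized Maslov grading $d(Y,\ft)+1+i$.
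\end{proposition}

\begin{proof}
Consider an unlink with $n\ge2$ components bounding given disjoint disks. Let $x_i$ be the death of the $i$-th component followed by its birth. These operators commute, square to zero and raise $\gr_\w$ by one. Induction on \eqref{eq: birth death} shows that the homology lies in Alexander grading zero and has a unique nonzero class $\mathbf 1$ of lowest grading, namely $\gr_\w=d(Y,\ft)-\frac{n-1}{2}$. It also shows that the squarefree monomials in any $n-1$ of the $x_i$, applied to $\mathbf 1$, form a basis. So the $n$ classes $x_i\mathbf 1$ satisfy a linear relation with all coefficients nonzero, and
$$
H_n(Y,\ft)=\F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2,\ x_1+\dots+x_n).
$$
The class $\mathbf 1$ has normalized Maslov grading $d(Y,\ft)+1$.

Draw $L(n)$ as a stack of round circles bounding horizontal disks. A half twist passes one circle through its neighbor, and the disks of all circles except that neighbor can be carried along. The induced map therefore fixes $\mathbf 1$ and intertwines $n-1$ of the operators, so it is the transposition of two variables. In the same way, moving the basepoints around a strand induces the identity.

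The homology of $L(n)\sqcup O$ is freely spanned by the squarefree monomials in $x_1,\dots,x_n$. Both $\death$ and $F_P$ commute with these operators, and $\death(\mathbf 1)=\mathbf 1$. Capping off $L_{n+2}$ turns $P$ into the trace of an isotopy, so $F_P$ is injective, and $F_P(\mathbf 1)=\mathbf 1$ by gradings. Hence the relation $F_P(y)\sim\death(y)$ identifies each polynomial in $H_n$ with the same polynomial in $H_{n+2}$.

It follows that the cabled homology has a generator $[b,c]$ for each $b,c\ge0$, represented by any squarefree monomial with $b$ positive and $c$ negative variables. The only remaining relations come from multiplying such a monomial by $x_1+\dots+x_n$:
$$
(k_+-b)[b+1,c]+(k_--c)[b,c+1]=0\qquad(k_+\ge b,\ k_-\ge c).
$$
Adding the relations for $n$ and $n+2$ shows that $[b,c]$ depends only on $b+c$. Calling this class $e_{b+c}$, we are left with $(\alpha-i)e_{i+1}=0$ for $i\ge0$. So the $e_i$ with $i\in I_\alpha$ form a basis.
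\end{proof}

\section{Nonzero framings}\label{sec: nonzero}

Let $K$ be any knot, $X$ its exterior, and $m\neq0$. Let $\lambda\subset\partial X$ have slope $m$. We take $N$ to be a neighborhood of a push-off of $\lambda$ into $X$, framed by the boundary-parallel torus. In $S^3$ this is isotopic to $K$ with framing $m$, and in $Y=S^3_m(K)$ it is a $0$-framed unknot. Put
$$
(Z_0,Z_1)=\begin{cases}(S^3,\ S^3_{m-1}(K))& m<0,\\ (S^3_{m+1}(K),\ S^3)& m>0,\end{cases}\qquad p_i=|H_1(Z_i)|.
$$
Both manifolds are rational homology spheres, and $p_0-p_1=m$. There is an exact triangle
\begin{equation}\label{eq: triangle}
H_n(Z_0)\xrightarrow{\ f\ }H_n(Z_1)\xrightarrow{\ f'\ }H_n(Y)\longrightarrow H_n(Z_0),
\end{equation}
where $f$ and $f'$ are the maps of 2-handle cobordisms $V$ and $V'$. All the handles are attached away from $N$. By the composition law their maps commute, in each $\Spc$ structure, with the maps of all cobordisms in $N\times I$.

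\begin{proposition}\label{prop: key}
We have $f=f_++f_-$, where $f_\pm$ shifts $s$ by $\pm m/2$. Each of $f_+$ and $f_-$ induces an isomorphism $H_\infty(Z_0)\to H_\infty(Z_1)$.
\end{proposition}

\subsection{A Heegaard triple}

Fix a Heegaard diagram $(\Sigma,\ba^0,\bb^0)$ for $X$, so that compressing $\bb^0$ gives $\partial X$. In $\Sigma\setminus\bb^0$ draw $\lambda$ and the filling slope $\beta_1$ of $Z_0$, meeting once. Identify a thin neighborhood of $\lambda$ with $[0,n+1]\times\mathbb R/\Z$, so that $\beta_1$ crosses it at height $0$ and $\ba^0$ crosses it in horizontal segments at heights in $[\frac14,\frac34]$.

Draw $L_i$ as the vertical circle $\{i\}\times\mathbb R/\Z$. Put its basepoints at heights $\pm\frac18$, with $w_i$ the upper one exactly when $L_i$ is positive. They cut $L_i$ into a short arc and a long arc. For $i\ge2$, add a thin oval $\alpha_i$ around the short arc and a thin oval $\beta_i$ around the long arc. These ovals meet in four points, which are the corners of an upper and a lower bigon, each containing one basepoint. The short arcs miss all $\alpha$-curves and the long arcs miss all $\beta$-curves, so we have a diagram $(\Sigma,\ba,\bb,\w,\z)$ for $(Z_0,L(n))$.

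The filling slope of $Z_1$ is $\beta_1\pm\lambda$. Represent it by a curve $\gamma_1$ that crosses $\beta_1$ only at $\theta=(1,0)$ and stays very close to $\beta_1$, except for one full vertical turn in a narrow annulus $\mathcal T$. We allow two positions for $\mathcal T$: just to the left of $L_1$, or between $L_1$ and $L_2$. The other curves of $\bg$ are small translates of the other curves of $\bb$, each meeting its partner twice. For either position of $\mathcal T$, the triple $(\Sigma,\ba,\bb,\bg,\w,\z)$ describes $(V,L(n)\times I)$. See Figure \ref{fig: triple}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.95]
\draw[dashed] (-0.5,2)--(9,2);
\draw[dashed] (-0.5,-2)--(9,-2);
\draw[red] (-0.5,1.5)--(9,1.5) node[right] {$\ba^0$};
\draw[blue] (-0.5,0)--(9,0);
\node[blue] at (9.3,-0.15) {$\beta_1$};
\draw[green!50!black,thick,rounded corners] (-0.5,0.15)--(0.5,0.15)--(1,2);
\draw[green!50!black,thick,rounded corners] (1,-2)--(1.5,-0.15)--(2.3,-0.15)--(3.3,0.15)--(9,0.15);
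\node[green!50!black] at (9.3,0.3) {$\gamma_1$};
\foreach \c in {5,7.5}{
  \draw[red] (\c,0) ellipse (0.45 and 1.05);
  \draw[blue] (\c-0.3,2)--(\c-0.3,0.7) arc (180:360:0.3)--(\c+0.3,2);
  \draw[blue] (\c-0.3,-2)--(\c-0.3,-0.7) arc (180:0:0.3)--(\c+0.3,-2);
  \fill (\c,0.72) circle (1.5pt);
  \fill (\c,-0.72) circle (1.5pt);
}
\fill (2.8,0.72) circle (1.5pt) node[right] {$w_1$};
\fill (2.8,-0.72) circle (1.5pt) node[right] {$z_1$};
\node at (2.7,0.27) {$\theta$};
\draw[->] (3.9,-0.45) node[below] {$q_+$}--(3.7,0.08);
\draw[->] (1.7,0.45) node[above] {$q_-$}--(1.95,-0.08);
\node[red] at (4.25,0.6) {$\alpha_2$};
\node[blue] at (4.4,-1.6) {$\beta_2$};
\node at (6.25,-0.9) {$R_2$};
\node at (1,-2.3) {$\mathcal T$};
\end{tikzpicture}
\caption{The triple near $\lambda$, up to reflection. The dashed lines are identified, and the translates $\gamma_i$ of the ovals $\beta_i$ are not drawn.}
\label{fig: triple}
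\end{figure}

Two opposite quadrants at $\theta$ contain $w_1$ and $z_1$. Put a point $q_+$ in the quadrant reached from $w_1$ by crossing $\gamma_1$, and a point $q_-$ in the one reached by crossing $\beta_1$. Let $n_\pm$ denote the multiplicities of a domain at $q_\pm$.

\begin{lemma}\label{lem: shift}
Every class of triangles $\psi$ from $\x$ to $\y$ that avoids $\w\cup\z$ satisfies
$$
n_++n_-=1,\qquad s(\y)-s(\x)=\tfrac m2(n_+-n_-).
$$
If $\mu(\psi)=0$, then $\delta(\y)-\delta(\x)$ depends only on $s(\x)$, $n_-$, $m$ and $\alpha$.
\end{lemma}

\begin{proof}
Replace $w_1$ by $q_-$, $q_+$ or $z_1$, keeping $w_2,\dots,w_n$. By (G4), this changes the $\Spc$ structure of $\psi$ by $-u$, $-v$ or $-u-v$ respectively. Here $u$ and $v$ are dual to the core and the cocore of the handle, suitably oriented, and $u+v=\PD[L_1\times I]$.

We have $u\cdot v=\pm1$. If $m<0$, then $u^2=m-1$ and $u\cdot(u+v)=\pm\mathrm{lk}(K,L_1)=\pm m$. If $m>0$, then $v^2=-m-1$ and $v\cdot(u+v)=\pm m$. In both cases this forces $u\cdot v=1$. Since $H^2(V)$ has rank one, we obtain
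$$
p_0u+p_1v=0,\qquad p_0u^2=-p_1,\qquad p_1v^2=-p_0.
$$

In the diagram $(\ba,\bb)$, the points $q_+$ and $q_-$ share regions with $w_1$ and $z_1$ respectively. In $(\ba,\bg)$ it is the other way around. Let $c=c_1(\fs_\w(\psi))$. Subtracting formula (G4) for each of the three replacements from the formula for $\w$ gives
\begin{align*}
2a(\x)&=u^2-c\cdot u+2n_-,\\
2a(\y)&=c\cdot v-v^2-2n_+,\\
2a(\y)-2a(\x)&=c\cdot(u+v)-(u+v)^2.
\end{align*}
Comparing these equations yields $n_++n_-=u\cdot v=1$. The first two then give
$$
2s(\y)-2s(\x)=p_0+p_1-2p_1n_+-2p_0n_-=m(n_+-n_-).
$$
Finally, the first equation determines $c$ from $s(\x)$ and $n_-$. Since $c_1(\fs_\z(\psi))=c-2\alpha(u+v)$, the last claim follows from (G4).
\end{proof}

Holomorphic triangles have nonnegative multiplicities, so $(n_+,n_-)$ is $(1,0)$ or $(0,1)$. This gives the decomposition $f=f_++f_-$ on chains. On homology, $f_+$ and $f_-$ are the homogeneous components of $f$ with respect to $s$. Hence they do not depend on the position of $\mathcal T$, and they commute with $G$.

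\subsection{Small triangles}

Two thin strips between $\beta_1$ and $\gamma_1$ join $\theta$ to $\mathcal T$. The short one meets no $\alpha$-curve. The long one contains $q_+$ for one position of $\mathcal T$, and $q_-$ for the other. Fix a sign $\epsilon$, and choose the position in which the long strip contains $q_\epsilon$.

Every generator $\x$ of $(\ba,\bb)$ has a nearest generator $\x'$ of $(\ba,\bg)$. They are joined by a domain $\psi_\x$ made of disjoint thin triangles, one of which lies in the long strip. That triangle has multiplicity $+1$ by Lemma \ref{lem: shift}, and the others are the usual small triangles at the top generator. So $\psi_\x$ has index zero and contributes $1$ to $f_\epsilon$, by the Riemann mapping theorem. The generators of $(\ba,\bg)$ that are not of the form $\x'$ are those with a point in $\mathcal T$. We call them \emph{extra}.

\begin{lemma}\label{lem: injective}
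The triple is admissible. The chain map $f_\epsilon$ is injective, and its image is complementary to the span of the extra generators.
\end{lemma}

\begin{proof}
All domains in this proof avoid $\w\cup\z$. Since $Z_0$ is a rational homology sphere, the periodic domains of $(\ba,\bb)$ are spanned by the differences of the disks bounded by $\alpha_i$ and $\beta_i$, for $i\ge2$. These differences have disjoint supports and take both signs, so no nonzero periodic domain is nonnegative. We therefore get a partial order by declaring $\x\succeq\y$ when there is a nonnegative domain from $\x$ to $\y$.

Let $\psi\ge0$ be a triangle from $\x$ to $\y'$ with $n_\epsilon=1$. Then $\psi-\psi_\y$ vanishes in all four quadrants at $\theta$. Its $\bg$-boundary is a sum of whole curves, among which $\gamma_1$ cannot occur. Hence
$$
\psi=\psi_\y+\phi+\sum_j c_j\mathcal P_j,
$$
where $\phi$ is a domain from $\x$ to $\y$ in $(\ba,\bb)$, and the $\mathcal P_j$ are the thin periodic domains between the other $\beta$-curves and their translates. Every region of $(\ba,\bb)$ has a point outside all the thin regions, so $\phi\ge0$ and $\x\succeq\y$.

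If $\x=\y$, then $n_\epsilon=1$ holds automatically by Lemma \ref{lem: shift}, and $\phi=0$. Each $\mathcal P_j$ takes both signs outside the support of $\psi_\x$, so all $c_j$ vanish. Thus $\psi_\x$ is the only nonnegative triangle from $\x$ to $\x'$. In particular, no nonzero periodic domain of the triple is nonnegative, which is admissibility. Moreover, modulo extra generators, $f_\epsilon(\x)$ is $\x'$ plus a sum of generators $\y'$ with $\y\prec\x$. This proves the lemma.
\end{proof}

\subsection{Extra generators}

\begin{lemma}\label{lem: bounded}
Fix $s_0$. As $n$ varies, $\delta$ takes only finitely many values on the extra generators with $s=s_0$.
\end{lemma}

\begin{proof}
The oval $\alpha_i$ meets only $\gamma_1$ and $\gamma_i$, and an extra generator uses $\gamma_1$ inside $\mathcal T$. So an extra generator has the form $\y=(\overline\y,y_2,\dots,y_n)$, where $y_i\in\alpha_i\cap\gamma_i$ and $\overline\y$ is a generator of the diagram with no ovals. The set of possible $\overline\y$ is finite and does not depend on $n$. Call $y_i$ upper or lower according to its bigon, and let $\kappa$ be the number of upper points minus the number of lower points.

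Two moves preserve both $s$ and $\delta$, by (G1). The first replaces $y_i$ by the other corner of its bigon; the bigon has index one and contains exactly one of $w_i,z_i$. For the second, let $R_i$ be the annulus between the $i$-th and the $(i+1)$-st pairs of ovals, where $2\le i<n$. It has four corners, and it connects a generator with $y_i$ upper and $y_{i+1}$ lower to one with $y_i$ lower and $y_{i+1}$ upper. It contains no basepoints and no other points of these generators, and $\mu(R_i)=-1+4\cdot\frac14=0$. So this move preserves all gradings. Together the two moves permute the labels ``upper'' and ``lower'' arbitrarily.

We first bound $\kappa$. Suppose that every $y_i$ lies on the bigon containing $w_i$. Then $\kappa=\alpha-1$. After forgetting $z_2,\dots,z_n$ we can shrink the ovals to small circles around the $w_i$, so $s(\y)=s(\overline\y)$ by (G2). By (G3), moving one point from upper to lower changes $a$ by the linking number of $L_1$ with a parallel copy of $\lambda$, up to a fixed sign. This number is nonzero because $m\neq0$. Hence, in general, $s(\y)-s(\overline\y)$ is a fixed nonzero multiple of $\kappa-\alpha+1$. So the condition $s(\y)=s_0$ bounds $\kappa$ independently of $n$.

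Now suppose that $n-1>|\kappa|$ and $n\ge|\alpha|+4$. Then both labels occur, and the last two strands have opposite orientations. Using the two moves, we may assume that $y_{n-1}$ and $y_n$ are the corners of $R_{n-1}$ on the two $w$-bigons. Let $\y^*$ be the generator that uses the other two corners of $R_{n-1}$, which lie on the $z$-bigons. Let $\y^0$ be the extra generator for $L(n-2)$ obtained by deleting these two points.

At each corner, the bigon occupies the quadrant opposite to $R_{n-1}$. So if $R_{n-1}$ goes from $\y$ to $\y^*$, then the $w$-bigons start at $\y$ and the $z$-bigons end at $\y^*$. Shrinking the ovals as before, (G1) and (G2) give
$$
\gr_\w(\y)=\gr_\w(\y^0)-1,\qquad \gr_\z(\y)=\gr_\z(\y^*)=\gr_\z(\y^0)+1,\qquad s(\y)=s(\y^0).
$$
If $R_{n-1}$ goes the other way, both signs are reversed. In either case $\delta(\y)=\delta(\y^0)$. Repeating this step, we see that every value of $\delta$ is attained with $n$ bounded, and there are only finitely many such generators.
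\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: key}]
Fix $\epsilon$ and $s_0$. Consider the chain map $f_\epsilon$ from the summand $s=s_0$ to the summand $s=s_0+\epsilon m/2$. By Lemma \ref{lem: shift} it is homogeneous for $\delta$, of a degree independent of $n$. By Lemmas \ref{lem: injective} and \ref{lem: bounded} it is injective, and its cokernel is supported in a bounded range of $\delta$ that is independent of $n$. So there is a constant $c$ such that, for all $n$, it induces an isomorphism on homology in gradings $\delta<-c$. Since $G$ preserves $s$ and lowers $\delta$ by one, it induces an isomorphism on the direct limit.
\end{proof}

\subsection{Cabled link Floer homology}

\begin{proof}[Proof of Theorem \ref{thm: general}]
Let $W$ be the cobordism from $S^3$ to $Y$ obtained by removing a ball from $W_m(K)$. The annulus $L_1\times I$ caps off to the generator of $H_2(W)$. By \eqref{eq: Alexander shift}, the map $F_{W,\fs_t}$ shifts $a$ by $-t$ and $A$ by $-\alpha\left(t+\frac{m(\alpha-1)}{2}\right)$. Both gradings vanish on $H_n(Y)$, since $L(n)$ is an unlink there. So $F_{W,\fs_t}$ agrees with $F_W$ in the grading $s=t$ and is zero elsewhere. Together with (G4), this also gives the grading statements in the theorem.

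Direct limits are exact, so \eqref{eq: triangle} remains exact for $n=\infty$. By Proposition \ref{prop: key}, $J=f_+f_-^{-1}$ is an automorphism of $H_\infty(Z_1)$ that shifts $s$ by $m$. Let $E\subset H_\infty(Z_1)$ be the part with $s$ in any half-open interval of length $|m|$. Then $H_\infty(Z_1)=E\otimes\F[J,J^{-1}]$. Hence $f=(1+J)f_-$ is injective, and its image is complementary to $E$. By exactness,
\begin{equation}\label{eq: window}
f':E\to H_\infty(Y)\quad\text{is an isomorphism.}
\end{equation}

If $m>0$, then $F_W=f'$. If $m<0$, we claim that $F_W=f'f_+$. The cobordism $V\cup V'$ is given by $K$ with framing $m-1$ and a meridian with framing $-1$, so it is $W\#\overline{\mathbb{CP}^2}$. For both $V$ and $V'$ we have $H^2\simeq\Z$ and $\PD[L_1\times I]\neq0$: in $V$ this class is $u+v$, and in $V'$ it is dual to the core. By \eqref{eq: Alexander shift}, distinct $\Spc$ structures on either cobordism shift $a$ by distinct amounts. Let $x$ be homogeneous for $a$, and recall that $a=0$ on $H_n(Y)$. By the composition law, the $\Spc$ structures on $V\cup V'$ send $x$ to $f'f_+(x)$, to $f'f_-(x)$, and otherwise to zero. By the blow-up formula, they send $x$ to $F_W(x)$ twice, and otherwise to zero. This proves the claim.

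In both cases, \eqref{eq: window} shows that $F_W$ maps the sum of any $|m|$ consecutive $s$-gradings of $H_\infty(S^3)$ isomorphically onto $H_\infty(Y)$. The corresponding structures $\fs_t$ restrict to the $|m|$ distinct $\Spc$ structures on $Y$. So each $F_{W,\fs_t}$ maps the grading $s=t$ isomorphically onto $H_\infty(Y,\fs_t|_Y)$. The theorem now follows from Theorem \ref{thm: Chen} and Lemma \ref{lem: limit}, applied to
$$
\Theta=(F_{W,\fs_t})_{t\in\Z}:H_n(S^3)\to\bigoplus_{t\in\Z}H_n(Y,\fs_t|_Y).
$$
\end{proof}

\section{L-space knots}\label{sec: L space}

\subsection{Floer lasagna module}

Write $g=g(K)$. From the definition, $h(t)=0$ for $t\ge g$, and $h(-t)=h(t)+t$.

\begin{proof}[Proof of Theorem \ref{thm: L space}]
By \cite{OSRat}, the manifold $Y=S^3_m(K)$ is an L-space. Its correction terms $d_t=d(Y,\fs_t|_Y)$ are $m$-periodic in $t$, and \cite[Theorem 1.2]{OSRat} gives
$$
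d_t=\frac{(m-2|t|)^2-m}{4m}-2h(|t|)\qquad\text{for } |t|\le m/2.
$$
It follows that
$$
Q(t)=\frac{(m-2t)^2-m}{4m}-d_t,
$$
because the right side satisfies both conditions in \eqref{eq: Q}.

For (b), combine Theorem \ref{thm: general} with Proposition \ref{prop: unlink}. The generator $(t,i)$ has the stated Alexander grading, and its normalized Maslov grading is
$$
d_t+1+i-\frac14\left(\frac{(m-2t)^2}{m}-5\right)=-Q(t)+2+i.
$$
For (a), note that $W_{-m}(\overline K)=-W_m(K)$. The structure $\fs_{-t}$ on this manifold agrees up to conjugation with the structure $\fs_t$ on $W_m(K)$, so its restriction to the boundary has correction term $-d_t$. The corresponding summand has the stated Alexander grading, and its normalized Maslov gradings are
$$
-d_t+1+i-\frac14\left(-\frac{(m-2t)^2}{m}+1\right)=Q(t)+1+i,
$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: minus one}]
For $K=O$ and $m=1$ we have $Q(t)=t(t-1)$. Put $\jj=t+\frac{\alpha-1}{2}$ in Theorem \ref{thm: L space}(a).
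\end{proof}

\subsection{Comparison of notations}\label{sec: comparison}

Assume $m\ge\max\{1,2g\}$. In \cite{AGL}, the index $t$ is replaced by a pair $(j,n)$ with $n\equiv\alpha \pmod 2$ and $1\le j\le 2g_n(K)-1$, taken modulo $(j,n)\sim(j+m,n+2)$. Here $g_n(K)=\frac{m(n-1)}{2}+g+1$. The gradings in \cite[Theorem 1.5]{AGL} are $-\alpha(g_n(K)-j)$ and $-M(Y'_{j,n})+1+i$, where
\begin{gather*}
-M(Y'_{j,n})=2\sum_{l=0}^{n-1}\widetilde h(j-1-lm)+mk_-(k_--1)+2k_-(g+1-j),\\
\sum_k\widetilde h(k)T^k=\frac{T^{g+1}\Delta_K(T)}{(1-T)^2}.
\end{gather*}
Put $t_0=g+1-j$ and $t=t_0+mk_-$. This identifies the equivalence classes of pairs with $\Z$, and $g_n(K)-j=t+\frac{m(\alpha-1)}{2}$. It remains to check that $-M(Y'_{j,n})=Q(t)$.

For all integers $r\le m/2$ we have $Q(r)=2\sum_{l\ge0}h(r+lm)$. Indeed, for $|r|\le m/2$ only the term $l=0$ can be nonzero, and for $r<-m/2$ both sides change by $2r$ when $r$ is replaced by $r+m$. Take $r=t_0\le g$. The terms with $l\ge n$ vanish, since $t_0+nm\ge m-g\ge g$. Expanding the generating function gives $\widetilde h(k)=h(g-k)$. Therefore
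$$
-M(Y'_{j,n})=Q(t_0)+2k_-t_0+mk_-(k_--1)=Q(t),
$$
by $k_-$ applications of \eqref{eq: Q}. So Theorem \ref{thm: L space}(a) contains \cite[Theorem 1.5]{AGL}. The same substitution turns part (b) into \cite[Conjecture 1.10]{AGL}, whose case $K=O$, $m=1$ is \cite[Conjecture 1.6]{AGL}.

\end{document}
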